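\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[algoruled,vlined]{algorithm2e}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\def\FF{{\mathbb F}} \def\KK{{\mathbb K}}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\DEC}{\mathrm{DEC}}
\newcommand{\Seed}{\mathrm{Seed}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Fresh}{\mathrm{Fresh}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Enumerating the circuits of a binary matroid in polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

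\begin{document}

\maketitle

\begin{abstract}
The circuits of a matroid can be listed in time polynomial in the sizes of the
input and the output. The known algorithms that achieve this keep all circuits
in memory, and there may be exponentially many. We show that this memory is
unnecessary for binary matroids. Given a matrix over $\FF_2$ with $n$ columns,
our algorithm lists its circuits without repetition, uses space polynomial
in~$n$, and produces the first $i$ circuits in time $i^3n^{O(1)}$. It is
deterministic. The main tool is a formula that expresses a generating function
of all minimal solutions of a binary linear system as a monomial in the
coordinates of one root of a small polynomial system. It lets us replace the
stored circuits by a short seed, from which they are regenerated when needed.
We obtain incremental polynomial-time algorithms with polynomial space for the
minimal codewords of a binary linear code, the facets of the Voronoi cell of the
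associated lattice, and the minimal and maximal solutions of a system of linear
equations over~$\FF_2$.
\end{abstract}

\section{Introduction}\label{sect:intro}

The circuits of a matrix are its minimal linearly dependent sets of columns.
They occur throughout combinatorics, optimization and coding theory. The cycles
of a graph, its minimal cuts, and the minimal words of a linear code are all
circuits of suitable matrices. By duality, so are the complements of the
hyperplanes spanned by a set of vectors. A matrix over $\FF_2$ defines a
\emph{binary matroid}, and \emph{circuit enumeration} asks for the list of
circuits, given the matrix.

A matrix with $n$ columns may have exponentially many circuits, so the running
time is measured against their number $N$ as well. An algorithm takes
\emph{total polynomial} time if it stops after a number of steps polynomial in
$n$ and $N$. It takes \emph{incremental polynomial} time if, for every $i$, it
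has produced $i$ outputs or stopped after a number of steps polynomial in $n$
and $i$. Memory is a separate matter, since the output can be written to a
stream and never read again. Following the terminology of~\cite{Fuk04}, we call
an algorithm \emph{compact} if its working space is polynomial in the input size
alone.

Each of these requirements can be met on its own. Trying all $2^{n-r}$ vectors
in the kernel of a binary matrix of rank $r$ is compact, and so is visiting all
bases. Neither is total polynomial: for wheel graphs both take exponential time,
while $N=O(n^2)$. The recent lexicographic search of Rambau~\cite{Ram26} handles
large symmetric configurations, but he shows that it is not total polynomial
either. On the other side, Seymour~\cite{Sey94} and Khachiyan et
al.~\cite{KBEGM05} enumerate the hyperplanes and circuits of any matroid in
total polynomial time, with memory proportional to~$N$.

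Both requirements are met for the cycles~\cite{RT75} and the minimal
cuts~\cite{TSOA80} of a graph, by methods that rely on its vertices. The usual
general techniques face obstacles for binary matroids. Backtracking would like
to know whether a given set extends to a circuit, which is NP-complete;
see~\cite{MS19}. Reverse search~\cite{AF96} needs a graph on the circuits whose
neighborhoods are easy to list. In the natural graph, where two circuits are
adjacent if their union has nullity two, listing the neighbors of a circuit is
another circuit enumeration problem.

The closest earlier work is the incremental polynomial-time algorithm
of~\cite{Sey94,KBEGM05} (Proposition~\ref{prop:saturation}). It combines pairs
of known circuits until nothing new appears, and therefore needs access to all
of its previous output. It is a standard example of a \emph{saturation}
algorithm in enumeration complexity~\cite{CS17,MS19,Str23}, where the question
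arises whether exponential memory can be traded for time~\cite{CS17}. To our
knowledge, it has been open whether the circuits of a binary matroid admit a
compact total polynomial-time algorithm, even a randomized one. This is the
problem that we solve. Mary and Strozecki~\cite{MS19} also ask for polynomial
delay, with no restriction on memory; we do not address that question.

\subsection{Applications}

Several enumeration problems are circuit enumeration for a binary matroid in
another form. Section~\ref{sect:applic} gives compact algorithms for the
following ones.

The first comes from coding theory. A nonzero word of a binary linear code is
\emph{minimal} if its support contains the support of no other nonzero codeword.
Minimal codewords serve as a test set for maximum likelihood
decoding~\cite{AB98}, and they determine the facets of the Voronoi regions of
the code~\cite{Agr96}. They play the same role for the lattice of integer
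vectors that reduce modulo~$2$ to a codeword.

The second is the enumeration of the inclusion-minimal solutions of a linear
system over $\FF_2$, that is, the minimal models of a conjunction of XOR
constraints. These are also the minimal authorized coalitions in the secret
sharing scheme of a binary code~\cite{Mas93}. Listing all solutions is easy,
but the minimal ones may form an exponentially small fraction of them.

The third is the dual problem of listing the hyperplanes spanned by a set of
binary vectors. It includes facet enumeration for unimodular zonotopes.

\subsection{Our contribution}

We give a deterministic compact algorithm that enumerates the circuits of any
binary matroid in incremental polynomial time (Theorem~\ref{thm:main}). Its
total time is $N^3n^{O(1)}$. All bounds count bit operations and bits of working
space.

The algorithm follows the saturation scheme, but it stores a \emph{seed} of
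$O(n^2)$ bits in place of the known circuits. The seed consists of a few linear
hash functions, and each circuit can be recovered from its hash value under one
of them. Recovery requires a weighted sum over all minimal solutions of a linear
system that have a prescribed hash value. We compute this sum without seeing its
terms (Theorem~\ref{thm:sum}). This is possible because, in characteristic two,
the suitably weighted generating function of the minimal solutions of $Ax=b$
depends multiplicatively on~$b$ (Lemma~\ref{lem:formula}).

We borrow several techniques. Group algebras of characteristic two, in which
repeated factors cancel, were brought into algorithm design by
Koutis~\cite{Kou08} and Williams~\cite{Wil09}. The extraction of a multilinear
coefficient by inclusion--exclusion is used in~\cite{BHKK17} and, for cycles
through prescribed vertices of a graph, in~\cite{Wah13}. Lokshtanov and
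Nederlof~\cite{LN10} save space by evaluating an algebraic expression in place
of a table. Kaski, Koivisto and Nederlof~\cite{KKN12} combine this with
homomorphic hashing when the table is sparse. These methods start from a small
expression for the objects of interest, and our formula supplies one for the
circuits of a binary matroid.

\paragraph{Outline}
Section~\ref{sect:oracles} fixes the notation and constructs two oracles for
hash buckets. Section~\ref{sect:algorithm} uses them to enumerate circuits.
Section~\ref{sect:applic} treats codes, lattices, linear systems and zonotopes.
The last section lists open questions.

\section{Binary matroids and bucket oracles}\label{sect:oracles}

This section recalls the few facts on binary matroids that we need, and then
builds the subroutines of our algorithm. For background on matroids
see~\cite{Oxl11}.

Let $A=(a_{ie})$ be an $r\times n$ matrix over $\FF_2$. After deleting redundant
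rows, we assume that it has rank $r$. Its columns $a_e$ are indexed by
$E=\{1,\dots,n\}$, and $a(X):=\sum_{e\in X}a_e$ for $X\subseteq E$. We write
$X+e$, $X-e$ and $X\sd Y$ for adding an element, removing an element and the
symmetric difference. For ring elements $y_e$ we set $y^X:=\prod_{e\in X}y_e$.
Likewise, $z^b:=\prod_{j:\,b_j=1}z_j$ for a vector $b\in\FF_2^r$. The notation
$O^*(\cdot)$ hides a factor polynomial in~$n$.

A set $X$ is a \emph{cycle} if $a(X)=0$, and a \emph{circuit} is a minimal
nonempty cycle. The cycles form a vector space under $\sd$, and each cycle is a
disjoint union of circuits. A set is \emph{independent} if it contains no
circuit, and a \emph{basis} is an independent set of size $r$. All these
properties are tested by Gaussian elimination.

\begin{definition}
A \emph{solution} for $b\in\FF_2^r$ is a set $X\subseteq E$ with $a(X)=b$. We
denote the family of inclusion-minimal solutions by $\Sol(b)$.
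\end{definition}

Two solutions differ by a cycle, so a solution is minimal exactly when it is
independent. Every basis $B$ contains exactly one solution for $b$, which we
call $X_B(b)$.

\begin{lemma}\label{lem:through}
The map $X\mapsto X\sd\{e\}$ is a bijection from $\Sol(a_e)$ to the family
formed by the circuits that contain $e$ and, if $a_e\neq0$, the empty set.
\end{lemma}

\begin{proof}
Let $X\in\Sol(a_e)$. If $e\in X$, then $X-e$ is an independent cycle, so
$X=\{e\}$. This set belongs to $\Sol(a_e)$ exactly when $a_e\neq 0$. If
$e\notin X$, then $X+e$ is a cycle. Its columns have rank $|X|$, so it contains
only one nonempty cycle, and is a circuit. Conversely, $C-e\in\Sol(a_e)$ for
every circuit $C$ that contains~$e$.
\end{proof}

We attach a nonzero weight to every independent set. Let $m$ be the least power
of $3$ with $2m>n^2$. The polynomial $\theta^{2m}+\theta^m+1$ is irreducible
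over $\FF_2$ \cite[Theorem~1.1.28]{Lin99}. Thus
$\KK:=\FF_2[\theta]/(\theta^{2m}+\theta^m+1)$ is a field of characteristic two
whose operations take time $O^*(1)$.

\begin{definition}
Let $y_e:=\theta^e\in\KK$ for $e\in E$. The \emph{weight} of an independent set
$X$ is
\[
w(X):=\sum_{B\supseteq X,\ B\text{ a basis}}y^B .
\]
We abbreviate $w(\emptyset)$ by $\Psi$.
\end{definition}

\begin{lemma}\label{lem:weight}
Every independent set has nonzero weight. In particular, $\Psi\neq0$.
\end{lemma}

\begin{proof}
The weight of $X$ is a sum of powers of $\theta$ with exponents at most
$n^2<2m$. It suffices to show that the least exponent occurs only once. Suppose
that two distinct bases $B,B'\supseteq X$ attain it. Let $e$ be the least
element of $B\sd B'$, say $e\in B$. The circuit in $B'+e$ is not contained in
$B$, so it has an element $e'\in B'\setminus B$. Then $e'>e$ and $e'\notin X$.
Hence $B'+e-e'$ is a basis that contains $X$ and has a smaller exponent, a
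contradiction.
\end{proof}

An \emph{$s$-bit hash function} assigns a vector $h(e)\in\FF_2^s$ to each
$e\in E$. It extends to sets by $h(X):=\sum_{e\in X}h(e)$, and $h_k(X)$ denotes
the $k$-th bit of $h(X)$. The sets with a given hash value form a \emph{bucket}.
We always have $s=O(n)$. We use two oracles:
\begin{itemize}
\item \emph{Summation} ($\SUM_h(b,\beta)$): Given $b\in\FF_2^r$ and
$\beta\in\FF_2^s$, return
\[
\sum_{X\in\Sol(b),\ h(X)=\beta}w(X)\ \in\KK .
\]
\item \emph{Decoding} ($\DEC_h(\beta)$): Given $\beta\in\FF_2^s$, form the set
\[
\{e\in E\ |\ \SUM_h(a_e,\beta+h(e))\neq0\}.
\]
Return it if it is a circuit with hash value $\beta$, and return nothing
otherwise.
\end{itemize}

\begin{definition}
A hash function $h$ \emph{isolates} a circuit $C$ if $h(C)\neq0$ and no other
circuit has the same hash value. It \emph{reveals} $C$ if $\DEC_h(h(C))$
returns~$C$.
\end{definition}

\begin{lemma}\label{lem:decode}
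If $h$ isolates $C$, then $h$ reveals $C$.
\end{lemma}

\begin{proof}
Let $\beta=h(C)$. The sum $\SUM_h(a_e,\beta+h(e))$ runs over those
$X\in\Sol(a_e)$ with $h(X\sd\{e\})=\beta$. Since $\beta\neq0$,
Lemma~\ref{lem:through} identifies these with the circuits that contain $e$ and
have hash value $\beta$. The sum is therefore empty if $e\notin C$. If
$e\in C$, it equals $w(C-e)$, which is nonzero by Lemma~\ref{lem:weight}.
\end{proof}

\subsection{A formula for the minimal solutions}

We now prepare the implementation of the summation oracle. Consider the
commutative ring
\[
R:=\KK[\delta_1,\dots,\delta_s]/(\delta_1^2,\dots,\delta_s^2)
\]
and its ideal $\mm:=(\delta_1,\dots,\delta_s)$. Then $\mm^{s+1}=0$. Squaring is
additive in characteristic two, so every element of $\mm$ has square $0$, and
every element of $1+\mm$ has square~$1$.

Fix elements $g_e\in1+\mm$ for $e\in E$. We are interested in the generating
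function
\begin{equation}\label{eq:G}
G(b):=\sum_{X\in\Sol(b)}w(X)\,g^X=\sum_{B\text{ a basis}}y^B\,g^{X_B(b)} .
\end{equation}
The two sums agree because, for $X\in\Sol(b)$, the conditions $X\subseteq B$ and
$X=X_B(b)$ are equivalent. Define $r$ polynomials in $R[z_1,\dots,z_r]$ by
\begin{equation}\label{eq:f}
f_i(z):=\sum_{e\in E}a_{ie}\,y_e\,(1+g_e\,z^{a_e}),\qquad i=1,\dots,r,
\end{equation}
and write $f=(f_1,\dots,f_r)$. A single root of $f$ determines all $2^r$ values
of~$G$.

\begin{lemma}\label{lem:formula}
Let $\varphi_1,\dots,\varphi_r\in1+\mm$ satisfy $f(\varphi)=0$. Then
\[
G(b)=\Psi\,\varphi^{b}\qquad\text{for every }b\in\FF_2^r .
\]
\end{lemma}

\begin{proof}
We work in $Q:=R[z_1,\dots,z_r]/(z_1^2+1,\dots,z_r^2+1)$. This is a free
$R$-module with basis $\{z^b\ |\ b\in\FF_2^r\}$, in which $z^bz^{b'}=z^{b+b'}$.
We compute the product $f_1\cdots f_r\in Q$ in two ways.

First, put $u_e:=1+g_ez^{a_e}$, so that $f_i=\sum_e a_{ie}y_eu_e$ and $u_e^2=0$.
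When we expand the product, all terms that use some $e$ twice vanish. The terms
that use a given $r$-element set $B$ add up to $y^B\prod_{e\in B}u_e$ times the
permanent of the submatrix of $A$ with columns $B$. Over $\FF_2$ this permanent
is the determinant, which is $1$ if $B$ is a basis and $0$ otherwise. For a
basis $B$, the map $X\mapsto a(X)$ is a bijection from the subsets of $B$ to
$\FF_2^r$. Hence
\[
\prod_{e\in B}u_e=\sum_{X\subseteq B}g^Xz^{a(X)}=\sum_{b}g^{X_B(b)}z^b .
\]
Together with~(\ref{eq:G}) this gives
\begin{equation}\label{eq:first}
f_1\cdots f_r=\sum_b G(b)\,z^b .
\end{equation}

Second, put $\varepsilon_j:=z_j+\varphi_j$. In $Q$ we have
$\varepsilon_j^2=1+\varphi_j^2=0$. The polynomial $f_i$ vanishes at $\varphi$,
so it lies in the ideal generated by $\varepsilon_1,\dots,\varepsilon_r$. A
product of $r$ of these generators is zero in $Q$ unless it contains each of
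them once. Therefore $f_1\cdots f_r=c\,\varepsilon_1\cdots\varepsilon_r$ for
some $c\in Q$. The relation $\varepsilon_j^2=0$ also says that
$z_j\varepsilon_j=\varphi_j\varepsilon_j$. We may thus replace each $z_j$ in $c$
by $\varphi_j$, and assume that $c\in R$. Since $\varphi_j^2=1$, the coefficient
of $z^b$ in $\varepsilon_1\cdots\varepsilon_r$ is
\[
\prod_{j:\,b_j=0}\varphi_j=\varphi_1\cdots\varphi_r\cdot\varphi^b .
\]
Comparison with~(\ref{eq:first}) yields
$G(b)=c\,\varphi_1\cdots\varphi_r\cdot\varphi^b=G(0)\,\varphi^b$. Finally,
$\Sol(0)=\{\emptyset\}$, so $G(0)=\Psi$.
\end{proof}

\begin{example}
Let $a_1=(1,0)$, $a_2=(0,1)$ and $a_3=(1,1)$. Any two columns form a basis, so
$\Psi=y_1y_2+y_1y_3+y_2y_3$. Put $\gamma:=1+g_1g_2g_3$. Using $\gamma^2=0$, one
checks that
\[
\varphi_1=g_1\Bigl(1+\frac{y_2y_3}{\Psi}\gamma\Bigr),\qquad
\varphi_2=g_2\Bigl(1+\frac{y_1y_3}{\Psi}\gamma\Bigr)
\]
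is a root of~(\ref{eq:f}). We obtain
\begin{align*}
\Psi\varphi_1&=(y_1y_2+y_1y_3)\,g_1+y_2y_3\,g_2g_3,\\
\Psi\varphi_1\varphi_2&=(y_1y_3+y_2y_3)\,g_3+y_1y_2\,g_1g_2 .
\end{align*}
The first line displays the minimal solutions $\{1\}$ and $\{2,3\}$ for
$b=(1,0)$, with their weights. The second displays $\{3\}$ and $\{1,2\}$ for
$b=(1,1)$.
\end{example}

A root always exists, and Hensel lifting finds it. Let $L\in\KK^{r\times r}$ be
the matrix with entries $L_{ij}:=\sum_e a_{ie}a_{je}y_e$. By the Cauchy--Binet
formula, $\det L=\Psi$, so $L$ is invertible by Lemma~\ref{lem:weight}. Define
\begin{equation}\label{eq:lift}
\varphi^{(0)}:=(1,\dots,1),\qquad
\varphi^{(t+1)}:=\varphi^{(t)}+L^{-1}f(\varphi^{(t)}).
\end{equation}

\begin{lemma}\label{lem:lift}
For every $t\geq0$, the entries of $\varphi^{(t)}$ lie in $1+\mm$ and those of
$f(\varphi^{(t)})$ lie in $\mm^{t+1}$. In particular, $f(\varphi^{(s)})=0$.
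\end{lemma}

\begin{proof}
The claim holds for $t=0$ because $1+g_e\in\mm$. Assume it for $t$, and write
$\varphi=\varphi^{(t)}$ and $\eta=L^{-1}f(\varphi)$. The entries of $\eta$ lie
in $\mm^{t+1}$, so those of $\varphi+\eta$ lie in $1+\mm$. A product of two
entries of $\eta$ lies in $\mm^{t+2}$, and all $g_e$ and $\varphi_j$ are
congruent to $1$ modulo $\mm$. Consequently,
\[
g_e(\varphi+\eta)^{a_e}\equiv g_e\varphi^{a_e}+\sum_{j=1}^r a_{je}\eta_j
\pmod{\mm^{t+2}} .
\]
Substituting into~(\ref{eq:f}), we get
$f(\varphi+\eta)\equiv f(\varphi)+L\eta=2f(\varphi)=0$ modulo $\mm^{t+2}$.
\end{proof}

An element of $R$ has $2^s$ coefficients, which is too many to store. We need
only one of them, and it can be extracted in small space.

\begin{theorem}\label{thm:sum}
For an $s$-bit hash function $h$, the oracles $\SUM_h$ and $\DEC_h$ can be
evaluated deterministically in time $O^*(2^s)$ and space polynomial in~$n$.
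\end{theorem}

\begin{proof}
Choose $g_e:=\prod_{k=1}^s(1+h_k(e)\delta_k)$. Since
$(1+c\delta_k)(1+c'\delta_k)=1+(c+c')\delta_k$ in $R$, we have
$g^X=\prod_k(1+h_k(X)\delta_k)$. Let $\varphi=\varphi^{(s)}$. By
Lemmas~\ref{lem:formula} and~\ref{lem:lift},
\[
P:=\Psi\,\varphi^b\prod_{k=1}^s\bigl(1+(1+\beta_k)\delta_k\bigr)
=\sum_{X\in\Sol(b)}w(X)\prod_{k=1}^s\bigl(1+(1+\beta_k+h_k(X))\delta_k\bigr).
\]
The product $\prod_k(1+\beta_k+h_k(X))$ is $1$ if $h(X)=\beta$ and $0$
otherwise. So $\SUM_h(b,\beta)$ is the coefficient of $\delta_1\cdots\delta_s$
in~$P$.

We compute $\Psi$ and $L^{-1}$ by Gaussian elimination over $\KK$. The
definitions of $g_e$ and $P$, together with~(\ref{eq:f}) and~(\ref{eq:lift}),
then form a straight-line program for $P$. It has inputs
$\delta_1,\dots,\delta_s$, constants from $\KK$, and polynomially many additions
and multiplications. Read over the polynomial ring
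$\KK[\delta_1,\dots,\delta_s]$, the same program defines a polynomial
$\widetilde P$ whose image in $R$ is $P$. In particular, $\widetilde P$ and $P$
have the same coefficient of $\delta_1\cdots\delta_s$.

For $T\subseteq\{1,\dots,s\}$, substitute a new variable $\tau$ for each
$\delta_k$ with $k\in T$, and $0$ for the other $\delta_k$. Let $c_T$ be the
coefficient of $\tau^s$ in the polynomial obtained from $\widetilde P$. A
monomial of $\widetilde P$ of degree $s$ whose variables are indexed by $U$
contributes to $c_T$ exactly when $T\supseteq U$. There are $2^{s-|U|}$ such
sets $T$, and this number is odd only for the monomial
$\delta_1\cdots\delta_s$. Hence
\[
\SUM_h(b,\beta)=\sum_T c_T .
\]
Each $c_T$ is found in polynomial time by running the program in
$\KK[\tau]/(\tau^{s+1})$. Between two runs we keep only the program, $T$ and the
partial sum. Finally, $\DEC_h$ needs $n$ calls to $\SUM_h$ and a polynomial-time
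test.
\end{proof}

\section{Computing the circuits}\label{sect:algorithm}

This section presents the enumeration algorithm. We start from the following
result, whose algorithm stores every circuit that it finds.

\begin{proposition}{\rm\cite{Sey94,KBEGM05}}\label{prop:saturation}
The circuits of a matroid given by an independence oracle can be enumerated in
incremental polynomial time.
\end{proposition}

We use the same idea of building new circuits from pairs of old ones, in a form
that we prove below for binary matroids. In this form each new circuit comes
from exactly one pair, so no memory is needed to detect duplicates. What remains
is to run through the old circuits without storing them.

\begin{definition}
A \emph{seed} for $A$ is a sequence of hash functions such that every circuit of
$A$ is revealed by at least one of them.
\end{definition}

\begin{lemma}\label{lem:seed}
There are deterministic procedures $\Seed$ and $\List$, both using space
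polynomial in $n$, with the following properties. Given $A$ and its number
$N\geq1$ of circuits, $\Seed(A,N)$ returns a seed $\sigma$ of $O(n^2)$ bits in
time $O^*(N^3)$. For this seed, $\List(A,\sigma)$ produces each circuit of $A$
exactly once, in total time $O^*(N^2)$.
\end{lemma}

\begin{proof}
Let $s$ be the least integer with $2^s\geq2nN$. Then $2^s=O^*(N)$, and $s=O(n)$
because $N\leq2^n$. We find an irreducible binary polynomial of degree $s$ by
exhaustive search and trial division, in time $O^*(4^s)$, and use it to identify
$\FF_2^s$ with the field $\FF_{2^s}$. For $\alpha\in\FF_{2^s}$ take the usual
polynomial fingerprint $h_\alpha(e):=\alpha^{e-1}$, where $0^0=1$.

Fix a circuit $C$, and let $Z$ be another circuit or the empty set. The equation
$h_\alpha(C)=h_\alpha(Z)$ says that $\alpha$ is a root of
$\sum_{e\in C\sd Z}x^{e-1}$, a nonzero polynomial of degree less than $n$. There
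are $N$ choices for $Z$, so fewer than $nN$ values of $\alpha$ fail to isolate
$C$. By Lemma~\ref{lem:decode}, every circuit is revealed by $h_\alpha$ for at
least half of all~$\alpha$.

Let $\sigma$ be a sequence of $O(n)$ of these functions, each stored as its
field element. The procedure $\Fresh(\alpha,\sigma)$ calls
$\DEC_{h_\alpha}(\beta)$ for every $\beta\in\FF_2^s$. When a circuit $C$ is
returned, it calls $\DEC_h(h(C))$ for every $h$ in $\sigma$, and produces $C$ if
none of these calls returns $C$. A circuit can be returned only for its own hash
value. Thus $\Fresh(\alpha,\sigma)$ produces, once each, exactly the circuits
that are revealed by $h_\alpha$ and by no member of $\sigma$. By
Theorem~\ref{thm:sum} it takes time $O^*(4^s)=O^*(N^2)$ and polynomial space.

The procedure $\Seed$ is the greedy algorithm for set cover. It starts with the
empty sequence $\sigma$. In each round it counts the outputs of
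$\Fresh(\alpha,\sigma)$ for every $\alpha$, and remembers an $\alpha$ with the
largest count. If this count is zero it stops, and otherwise it appends
$h_\alpha$ to $\sigma$. Suppose that $u$ circuits are not yet revealed by any
member of $\sigma$. Averaging over $\alpha$ shows that the largest count is at
least $u/2$. So the procedure stops exactly when $\sigma$ is a seed, after
appending at most $\log_2N+1\leq n+1$ functions. Each round takes time
$O^*(8^s)=O^*(N^3)$.

For $\sigma=(h_{\alpha_1},\dots,h_{\alpha_\ell})$, the procedure $\List$ runs
$\Fresh(\alpha_i,(h_{\alpha_1},\dots,h_{\alpha_{i-1}}))$ for $i=1,\dots,\ell$.
Each circuit is produced only for the first function that reveals it.
\end{proof}

The algorithm (Algorithm~\ref{alg:circuits}) introduces the rows of $A$ one at a
time. Each round counts the circuits for the next one, and so supplies the
number $N$ that Lemma~\ref{lem:seed} requires.

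By row operations and a permutation of the columns, we may assume that the first
$r$ columns of $A$ form the identity matrix. Let $E_0:=\{r+1,\dots,n\}$. For
$0\leq j\leq r$, let $A_j$ be the submatrix with rows $1,\dots,j$ and columns
$E_j:=\{1,\dots,j\}\cup E_0$. It has rank $j$. The circuits of $A_0$ are the
one-element subsets of $E_0$, and $A_r=A$.

Because of the identity block, every subset of $E_0$ equals $Z\cap E_0$ for
exactly one cycle $Z$ of $A_j$. The \emph{completion} $\widehat Z$ of a cycle
$Z$ of $A_j$ is the cycle of $A$ with $\widehat Z\cap E_0=Z\cap E_0$. It is
computable in polynomial time, and distinct cycles of $A_j$ have distinct
completions.

\begin{algorithm}[t]
\BlankLine
\Input{Binary $r\times n$ matrix $A$ whose first $r$ columns form the identity}
\Output{The circuits of $A$, each exactly once}
\BlankLine
\lIf{$r=n$}{stop}
\lForEach{$e\in E_0$}{output the completion of $\{e\}$}
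$N\leftarrow n-r$\;
\For{$j=1,\dots,r$}{
  $\sigma\leftarrow\Seed(A_{j-1},N)$\;
  \ForEach{$D$ produced by $\List(A_{j-1},\sigma)$}{
    \ForEach{$D'$ produced by a new run of $\List(A_{j-1},\sigma)$}{
      \If{$D\cap D'=\emptyset$, $\min D<\min D'$, and $D\cup D'$ is a circuit
          of $A_j$}{
        output the completion of $D\cup D'$\;
        $N\leftarrow N+1$\;
      }
    }
  }
}
\BlankLine
\caption{\label{alg:circuits} Circuits\,($A$)}
\end{algorithm}

Correctness follows from the next lemma, which describes the effect of one more
row.

\begin{lemma}\label{lem:step}
Let $1\leq j\leq r$.
\begin{enumerate}[(i)]
\item For each circuit $D$ of $A_{j-1}$, exactly one of $D$ and $D+j$ is a cycle
of $A_j$. This set $D^+$ is a circuit of $A_j$, and it is not a union of two
disjoint circuits of $A_{j-1}$.
\item Every circuit of $A_j$ that is not of the form $D^+$ is the union of
exactly one unordered pair of disjoint circuits of $A_{j-1}$.
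\end{enumerate}
\end{lemma}

\begin{proof}
Call $Z\subseteq E_{j-1}$ even or odd according to the value of
$\sum_{e\in Z}a_{je}$. Column $j$ is the $j$-th unit vector. So the cycles of
$A_j$ are the even cycles $Z$ of $A_{j-1}$, and the sets $Z+j$ for the odd
cycles $Z$ of $A_{j-1}$. In particular, deleting $j$ from a nonempty cycle of
$A_j$ leaves a nonempty cycle of $A_{j-1}$.

(i) The first assertion is now clear. If $Z\subseteq D^+$ is a nonempty cycle of
$A_j$, then $Z-j=D$ by the minimality of $D$, and hence $Z=D^+$. So $D^+$ is a
circuit. It contains only one circuit of $A_{j-1}$, namely~$D$.

(ii) Let $C$ be a circuit of $A_j$, and write $C-j$ as a disjoint union of
circuits $D_1,\dots,D_t$ of $A_{j-1}$. If $t=1$, then $C=D_1^+$, so assume that
$t\geq2$. Every circuit $D$ of $A_{j-1}$ inside $C$ is then a proper subset of
$C$, and must be odd by the minimality of $C$. The set $D_1\cup D_2$ is even, so
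it is a cycle of $A_j$, and $C=D_1\cup D_2$. For uniqueness, let $D\subseteq C$
be any circuit of $A_{j-1}$. Then $D\sd D_1$ is an even cycle inside $C$, so it
is $\emptyset$ or $C$. This means that $D=D_1$ or $D=D_2$.
\end{proof}

We can now bound the time and space of the algorithm.

\begin{theorem}\label{thm:main}
Given a binary matrix with $n$ columns and $N$ circuits,
Algorithm~\ref{alg:circuits} deterministically outputs every circuit exactly
once, and nothing else, using space polynomial in $n$. For each $i\geq1$, after
$O^*(i^3)$ steps it has either output $i$ circuits or stopped. In particular,
its total time is $O^*((N+1)^3)$.
\end{theorem}

\begin{proof}
If $r=n$ there are no circuits, so let $r<n$. Let $N_j$ be the number of
circuits of $A_j$. We claim that after round $j$ the output consists of the
completions of the circuits of $A_j$, once each, and that the counter equals
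$N_j$. This holds for $j=0$, that is, before the main loop. If it holds for
$j-1$, then round $j$ calls $\Seed$ with the correct count. By
Lemma~\ref{lem:seed}, applied to $A_{j-1}$ with its columns renumbered, the two
inner loops visit each ordered pair of circuits of $A_{j-1}$ once. The circuits
$D^+$ are already accounted for, since $D^+$ and $D$ have the same completion.
By Lemma~\ref{lem:step}, the round outputs the completions of all other circuits
of $A_j$, once each. This proves the claim. For $j=r$ every cycle is its own
completion, so the algorithm is correct.

Round $j$ calls $\Seed$ once and $\List$ exactly $N_{j-1}+1$ times. It also
performs $N_{j-1}^2$ polynomial-time tests. It therefore takes time
$O^*(N_{j-1}^3)$, where $N_{j-1}$ is the number of outputs made before it began.
Every round that begins before the $i$-th output thus takes time $O^*(i^3)$, and
there are at most $n$ rounds. Taking $i=N+1$ gives the total time.

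At any moment the algorithm holds $A$, two counters, one seed, and the working
space of either one run of $\Seed$ or two runs of $\List$. The outer run of
$\List$ is suspended while the inner one proceeds. All of this has size
polynomial in~$n$.
\end{proof}

\section{Applications}\label{sect:applic}

This section applies Algorithm~\ref{alg:circuits} to the problems named in the
introduction. For codes and zonotopes, the objects to be listed are read off the
circuits directly. For linear systems we must also show that unwanted circuits
do not dominate the running time.

\subsection{Minimal codewords and Voronoi cells}

Let $\mathcal{C}\subseteq\FF_2^n$ be a linear code. A parity-check matrix $A$ is
computed from a generator matrix in polynomial time. The supports of the
codewords are the cycles of $A$, so the minimal codewords correspond to its
circuits.

\begin{corollary}\label{cor:codes}
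The minimal codewords of a binary linear code can be enumerated
deterministically in incremental polynomial time and polynomial space.
\end{corollary}

The lattice obtained from $\mathcal{C}$ by \emph{Construction~A} is
$\Lambda:=\{v\in\ZZ^n\ |\ v\bmod2\in\mathcal{C}\}$. Its \emph{Voronoi cell} is
the polytope
\[
\{x\in\RR^n\ |\ 2\,v^Tx\leq v^Tv\text{ for all }v\in\Lambda\}.
\]
A nonzero $v\in\Lambda$ is \emph{relevant} if its inequality defines a facet. By
a theorem of Voronoi \cite[Chapter~21]{CS99}, this happens exactly when $\pm v$
are the only shortest vectors in $v+2\Lambda$. Expanding $\|v-2u\|^2$, the
condition becomes
\begin{equation}\label{eq:relevant}
u^T(v-u)<0\qquad\text{for all }u\in\Lambda\setminus\{0,v\}.
\end{equation}

\begin{corollary}\label{cor:voronoi}
Given a binary linear code, the facets of the Voronoi cell of its Construction~A
lattice can be enumerated deterministically in incremental polynomial time and
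polynomial space.
\end{corollary}

\begin{proof}
We determine the relevant vectors. Let $\mathbf{e}_i$ be the $i$-th unit vector,
and note that $2\mathbf{e}_i\in\Lambda$.

Suppose first that $v\in\{0,\pm1\}^n$. For an integer vector $u$, each term
$u_i(v_i-u_i)$ is at most $0$, with equality exactly when $u_i\in\{0,v_i\}$.
So~(\ref{eq:relevant}) holds if and only if the support of $v$ is a circuit
of~$A$.

If $|v_i|\geq2$ for some $i$, take $u=\pm2\mathbf{e}_i$ with the sign of $v_i$.
Then $u^T(v-u)\geq0$, so $v$ can be relevant only if $v=\pm2\mathbf{e}_i$. For
$v=2\mathbf{e}_i$, the integer vectors $u\notin\{0,v\}$ with $u^T(v-u)\geq0$ are
$\mathbf{e}_i$ and $\mathbf{e}_i\pm\mathbf{e}_k$ for $k\neq i$. Hence
$\pm2\mathbf{e}_i$ are relevant exactly when $i$ lies in no circuit of size at
most two.

We list these at most $2n$ vectors first. We then run
Algorithm~\ref{alg:circuits}, and replace each circuit by all sign vectors with
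that support.
\end{proof}

\subsection{Minimal solutions of linear systems}

We turn to the enumeration of $\Sol(b)$, where we assume that $b\neq0$ and that
a solution exists; the other cases are trivial. Append $b$ to $A$ as a new
column with index $0$. The minimal solutions are the sets $C-0$, where $C$ runs
over the circuits of the new matrix that contain~$0$.

Being equal or lying in a common circuit is an equivalence relation on the
columns. Its classes are the \emph{components} of the matroid, and they are
found in polynomial time from the fundamental circuits of any
basis~\cite[Chapter~4]{Oxl11}. We delete all columns outside the component of
$0$, which does not change $\Sol(b)$. Lehman~\cite{Leh64} showed that the
circuits through one element determine a connected matroid. We need the
following constructive version of his result in the binary case.

\begin{lemma}\label{lem:lehman}
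Given a circuit $C$ in the component of $0$ with $0\notin C$, we can compute in
polynomial time two circuits $D,D'$ that contain $0$ and satisfy $D\sd D'=C$.
\end{lemma}

\begin{proof}
Fix $e\in C$. Go through the columns, and delete a column whenever $0$ and $e$
still lie in a common circuit without it. What remains is a circuit $D_0$ that
contains $0$ and~$e$.

Starting from $D_0\setminus(C+0)$, remove elements greedily to obtain a minimal
set $Y$ such that $b$ lies in the span of the columns $Y\cup C$. By minimality,
the columns $Y$ are independent modulo the span of $C$, and $b=a(Y)+a(T)$ for
some $T\subseteq C$. Let $W:=Y+0$. The set $W\cup C$ has $|Y|+|C|+1$ elements
and rank $|Y|+|C|-1$. So it contains exactly three nonempty cycles, namely
\[
C,\qquad D:=W\cup T,\qquad D':=W\cup(C\setminus T).
\]
Since $W\subseteq D_0-e$ is independent, $T$ is neither $\emptyset$ nor $C$.
Hence none of the three cycles contains another, and all three are circuits.
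\end{proof}

\begin{corollary}\label{cor:solutions}
The inclusion-minimal solutions of a linear system over $\FF_2$ can be
enumerated deterministically in incremental polynomial time and polynomial
space. The same holds for the inclusion-maximal solutions.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:circuits} on the component of $0$. Pass on each circuit
that contains $0$, and replace every other circuit by the two circuits of
Lemma~\ref{lem:lehman}. The resulting stream consists of all circuits through
$0$, possibly with repetitions. We remove these by the standard device of
recomputation: for each item we restart a second copy of the stream, and we
output the item, with $0$ deleted, only if it does not occur earlier.

Suppose that an initial segment of the circuits from
Algorithm~\ref{alg:circuits} has yielded $k\geq1$ distinct items. Each circuit
in the segment is one of these items or the symmetric difference of two of them.
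So the segment has length at most $k+\binom k2\leq k^2$. It follows that at most
$k^2+1$ circuits are processed before the $(k+1)$-st distinct item appears or
the algorithm stops. By Theorem~\ref{thm:main} this takes time $O^*(k^8)$,
including the recomputations. The space is that of two runs of
Algorithm~\ref{alg:circuits}.

Finally, $X$ is a maximal solution for $b$ in the original system exactly when
$E\setminus X$ is a minimal solution for $b+a(E)$.
\end{proof}

\subsection{Hyperplanes and unimodular zonotopes}

A \emph{hyperplane} of $A$ is a maximal set of columns of rank $r-1$. The
hyperplanes of $A=[\,I\mid A'\,]$ are the complements of the circuits of the
dual matrix $[\,A'^T\mid I\,]$ \cite[Chapter~2]{Oxl11}.

The \emph{zonotope} generated by vectors $v_1,\dots,v_n$ that span $\RR^r$ is
the Minkowski sum of the segments $[0,v_e]$. It has one pair of opposite facets
for each linear hyperplane spanned by generators, and no other
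facets~\cite[Lecture~7]{Zie95}. We call it \emph{unimodular} if the generators
are the columns of a totally unimodular matrix.

\begin{corollary}\label{cor:zonotopes}
The hyperplanes of a binary matrix, and the facets of a unimodular zonotope
given by its generators, can be enumerated deterministically in incremental
polynomial time and polynomial space.
\end{corollary}

\begin{proof}
For hyperplanes, apply Theorem~\ref{thm:main} to the dual matrix. The minors of
a totally unimodular matrix are $0$ or $\pm1$, so each set of columns has the
same rank over $\RR$ and over $\FF_2$. We may therefore list the hyperplanes of
its reduction modulo $2$. For each of them we compute a nonzero rational vector
$c$ orthogonal to the corresponding generators, and output the inequalities
$\pm c^Tx\leq\sum_e\max(0,\pm c^Tv_e)$.
\end{proof}

\section{Concluding remarks}

The circuits of a binary matroid can be enumerated deterministically in
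incremental polynomial time without storing them. The same follows for minimal
codewords, for the Voronoi facets of Construction~A lattices, and for the
minimal and maximal solutions of binary linear systems.

Our method is specific to $\FF_2$. The proof of Lemma~\ref{lem:formula} uses
that permanents equal determinants, and that a solution is a set of columns with
no coefficients to choose. We do not know whether a compact total
polynomial-time algorithm exists over $\FF_3$, or over the rationals, where it
would list the facets of an arbitrary rational zonotope. It would also be
interesting to lower the exponent $3$ in Theorem~\ref{thm:main}, and to decide
whether polynomial delay and polynomial space can be achieved together for
binary matroids.

\end{document}
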